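# Intersections of Anosov subgroups in lattices of SL(3,ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a cocompact lattice of $\mathrm{SL}(3,\mathbb R)$. We construct two finitely generated free Anosov subgroups of $\Gamma$ whose intersection is not finitely generated. Combined with a theorem of Ye and Zhang on $\mathrm{SL}(3,\mathbb Z)$, this shows that no lattice of $\mathrm{SL}(3,\mathbb R)$ has the Howson property.

## 1. Introduction

Let $G=\mathrm{SL}(3,\mathbb R)$ and let $\Gamma<G$ be a lattice. A group has the *Howson property* if any two of its finitely generated subgroups have a finitely generated intersection. We study this property for $\Gamma$.

### 1.1. Earlier works

**Rank one.** Howson [How54] proved the property for free groups in 1954, and Greenberg [Gre60] proved it for Fuchsian groups. It fails for fibered hyperbolic 3-manifolds, because of their geometrically infinite subgroups. Susskind and Swarup [SS92] showed that two geometrically finite subgroups of a discrete group of isometries of $\mathbb H^n$ have a geometrically finite intersection.

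**Higher rank.** The group $F_2\times\mathbb Z$ is not Howson [Mol68], so neither is $\mathrm{SL}(n,\mathbb Z)$ for $n\ge4$. Long and Reid [LR11] asked about $n=3$; see also the problem list [KDK23]. In 2026, Ye and Zhang [YeZ26] proved that $\mathrm{SL}(3,\mathbb Z)$ is not Howson, by working in its parabolic subgroup $\mathbb Z^2\rtimes\mathrm{SL}(2,\mathbb Z)$.

Both arguments take place in a large reducible subgroup, and some lattices have none. Let $D$ be a central division algebra of degree $3$ over $\mathbb Q$. The elements of reduced norm one in an order of $D$ form a cocompact lattice of $G$. Two non-commuting elements generate $D$ as an algebra, so every reducible subgroup of this lattice is abelian, and so is the centralizer of every non-trivial element. To our knowledge, the Howson property had not been decided for any such lattice.

### 1.2. Main results

Denote by $\sigma_1(g)\ge\sigma_2(g)\ge\sigma_3(g)$ the singular values of a matrix $g$.

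**Definition 1.1.** A representation $\rho:\Delta\to G$ of a finitely generated group is *Anosov* if there exist $c,\lambda>0$ such that
$$\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}\ge c\,e^{\lambda|\gamma|}\qquad\text{for all }\gamma\in\Delta,$$
where $|\gamma|$ is the word length. A subgroup of $G$ is Anosov if its inclusion is.

By [KLP18] and [BPS19], this is equivalent to the definition of Labourie [Lab06] and Guichard–Wienhard [GW12]. These subgroups are the higher rank analogues of convex cocompact groups.

**Theorem 1.2.** *Let $\Gamma<\mathrm{SL}(3,\mathbb R)$ be a cocompact lattice. There exist finitely generated free Anosov subgroups $H,H'<\Gamma$ such that $H\cap H'$ is not finitely generated.*

The non-cocompact lattices are covered by the earlier works, so we obtain the following.

**Corollary 1.3.** *No lattice of $\mathrm{SL}(3,\mathbb R)$ has the Howson property.*

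**Remark 1.4.** The proof of Theorem 1.2 does not use arithmeticity. It is probabilistic and gives no explicit bound on the ranks of $H$ and $H'$. We do not claim that the subgroups can be chosen Anosov in $\mathrm{SL}(3,\mathbb Z)$.

### 1.3. Overview of the proof

We follow a path in each of two free groups and record their relative position $M\in G$. When the paths advance by $g$ and $g'$, it becomes $g^{-1}Mg'$. Our aim is to keep $M$ projectively close to $\operatorname{diag}(1,0,1)$, while increasing or decreasing $\|M\|$ at will. Inside a lattice, holding $\|M\|$ near a given value forces the position to repeat, and this produces a common element of the two groups. The common elements obtained for all values cannot lie in a finitely generated subgroup of the intersection.

Suppose that each path has $N$ possible steps, all close to $\operatorname{diag}(a_1,a_2,a_3)$. A given pair of steps is suitable for a proportion of order $|a_3/a_1|^2$ of the positions. We therefore need $N$ to be much larger than $|a_1/a_3|$. A Fuchsian group in $\mathrm{SL}(2,\mathbb R)\times\{1\}$ sits exactly at this threshold.

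The first step is to cross the threshold, by a second variation computation among the deformations of this group studied by Barbot [Bar10]. Other growth exponents of such deformations are considered in [YaZ26], and Zariski dense subgroups of $\mathrm{SO}(n,2)$ with fast growth are constructed in [FO].

The second step passes from an average over positions to a set of positions in which one can stay forever. For this we adapt the random perturbation method that Moreira and Yoccoz [MY01] introduced for stable intersections of Cantor sets.

The resulting configuration is stable under perturbation. In the third step, we place it in $\Gamma$ by L. Bowen's approximation of free groups in lattices [Bow09].

### Organization of the paper

Section 2 recalls Anosov representations and Bowen's lemma. Section 3 constructs a free Anosov group of fast growth, from which Section 4 extracts the family of steps. Section 5 contains the random construction. Theorem 1.2 and Corollary 1.3 are proved in Section 6.

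**Notation.** The norm $\|\cdot\|$ is the operator norm, and $\kappa(g):=\|g\|\,\|g^{-1}\|=\sigma_1(g)/\sigma_3(g)$. For small $r>0$, we set $\mathcal O_r:=\{\exp Y: Y\in\mathfrak{sl}_3(\mathbb R),\ \|Y\|<r\}$. This is a symmetric open neighbourhood of $1$ in $G$, and its elements have norm less than $e^r$. Constants implied by $\ll$ and $O(\cdot)$ do not depend on the large parameter ($T$, $k$ or $N$) under discussion.

## 2. Background

> Throughout the article, $G=\mathrm{SL}(3,\mathbb R)$.

### 2.1. Anosov representations

The following facts can be found in [GW12], [GGKW17], [KLP18] and [BPS19].

**Fact 2.1.** *Let $\rho:\Delta\to G$ be Anosov.*

1. *The group $\Delta$ is word hyperbolic, and every representation close to $\rho$ is Anosov.*
2. *There are continuous equivariant maps $p$ and $\ell$ from $\partial\Delta$ to the lines and the planes of $\mathbb R^3$, such that $p(x)\subset\ell(y)$ if and only if $x=y$.*
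3. *If $\gamma$ has infinite order, with attracting and repelling points $\gamma^\pm$, then $\rho(\gamma)$ has real eigenvalues of distinct moduli. By decreasing modulus, its eigenlines are $p(\gamma^+)$, $\ell(\gamma^+)\cap\ell(\gamma^-)$ and $p(\gamma^-)$.*
4. *If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, with $x,y\in\partial\Delta$, then every limit of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $p(x)$ and kernel $\ell(y)$.*

### 2.2. Labellings

Let $F$ be a free group with a finite basis $S$, acting on the right on a finite set $V$. A *labelling* is a map $\theta:V\times F\to G$ such that
$$\theta(v,ww')=\theta(v,w)\,\theta(vw,w').$$
Its values on $V\times S$ determine it and can be prescribed freely. The map $\theta(v,\cdot)$ is a homomorphism on the stabilizer $F_v$, which has finite index in $F$. We say that $\theta$ is *$r$-close* to a representation $\rho$ if $\theta(v,s)\in\rho(s)\mathcal O_r$ for all $v\in V$ and $s\in S$.

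**Lemma 2.2.** *Let $\rho:F\to G$ be Anosov. There exists $r_0>0$ such that, for every labelling $\theta$ which is $r_0$-close to $\rho$ and every $v$, the homomorphism $\theta(v,\cdot):F_v\to G$ is injective and Anosov.*

*Proof.* By [BG09], a continuous linear cocycle over a homeomorphism of a compact space has a dominated splitting of index one if and only if $\sigma_1/\sigma_2$ grows uniformly exponentially along its iterates. Domination persists under uniformly small perturbations of the cocycle.

Consider the shift on the compact space of sequences $(s_n,Y_n,Y_n')_{n\in\mathbb Z}$, where $(s_n)$ is a reduced word in $S^{\pm1}$ and $Y_n,Y'_n\in\mathfrak{sl}_3(\mathbb R)$ have norm at most $1$. The cocycle $\exp(rY_0)\rho(s_0)\exp(rY_0')$ is dominated for $r=0$, hence for some $r=r_0>0$. Thus
$$(\sigma_1/\sigma_2)(g_1\cdots g_n)\ge ce^{\lambda n}$$
whenever $s_1\cdots s_n$ is reduced and $g_i\in\mathcal O_{r_0}\rho(s_i)\mathcal O_{r_0}$. So $\theta(v,\cdot)$ is Anosov. Its kernel is finite, hence trivial. ∎

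The next lemma is the core of [Bow09, Theorem 1.1]. We recall Bowen's proof.

**Lemma 2.3.** *Let $\Gamma<G$ be a cocompact lattice, let $E\subset G$ be finite and let $\varepsilon>0$. There exist a non-empty finite set $I$, elements $x_i\in G$, permutations $\pi_g$ of $I$ and elements $\gamma_{i,g}\in\Gamma$ such that*
$$x_i^{-1}\gamma_{i,g}\,x_{\pi_g(i)}\in g\,\mathcal O_\varepsilon\qquad(i\in I,\ g\in E).$$

*Proof.* Choose $\varepsilon'$ with $\mathcal O_{\varepsilon'}g\mathcal O_{\varepsilon'}\subset g\mathcal O_\varepsilon$ for all $g\in E$. Partition $\Gamma\backslash G$ into finitely many Borel sets $Z_j\subset\Gamma y_j\mathcal O_{\varepsilon'}$. The numbers $m_j=\operatorname{vol}(Z_j)$ and $m^g_{jk}=\operatorname{vol}(Z_jg\cap Z_k)$ satisfy
$$\sum_k m^g_{jk}=m_j=\sum_k m^g_{kj}.$$
This linear system has integer coefficients, so it has a solution $(n_j,n^g_{jk})$ in non-negative integers with the same support. Let $(x_i)_{i\in I}$ consist of $n_j$ copies of each $y_j$, and let $\pi_g$ send exactly $n^g_{jk}$ copies of $y_j$ to copies of $y_k$. If $n^g_{jk}>0$, then $Z_jg$ meets $Z_k$, so $y_j^{-1}\Gamma y_k$ meets $\mathcal O_{\varepsilon'}g\mathcal O_{\varepsilon'}$. ∎

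## 3. A free Anosov group of fast growth

This section is devoted to the following statement.

**Proposition 3.1.** *There exist a finitely generated free group $F=F_0*\langle\tau\rangle$, an Anosov representation $\rho:F\to G$, a finite set $S_0\subset F_0$ with $|S_0|\ge2$, and $\beta>0$, such that*
$$|S_0^k|=|S_0|^k\quad(k\ge1),\qquad \kappa(\rho(s))\le|S_0|^{1-2\beta}\quad(s\in S_0).$$

### 3.1. Deforming a Fuchsian group

Let $\Sigma=\Pi\backslash\mathbb H^2$ be a closed oriented hyperbolic surface, with its fundamental group $\Pi$ lifted to $\mathrm{SL}(2,\mathbb R)$. We embed $\mathrm{SL}(2,\mathbb R)$ in $G$ as the upper left block. The inclusion $\rho_0:\Pi\to G$ is Anosov, since $(\sigma_1/\sigma_2)(\gamma)=e^{d(i,\gamma i)/2}$.

We write $z=x+iy$ and denote by $dA$ the area form. Set
$$X_1=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X_2=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J_z=\frac1y\begin{pmatrix}x&-|z|^2\\1&-x\end{pmatrix},\quad a_s=\exp(sX_2).$$
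Then $J_{gz}=gJ_zg^{-1}$. The curves $\exp(sX_1)i$ and $\exp(sX_2)i$ have initial velocities $\partial_x$ and $\partial_y$.

By Riemann–Roch, there is a non-zero holomorphic form $f$ of weight $3$ for $\Pi$. The $\mathbb C^2$-valued form
$$\varphi=f(z)\binom z1dz$$
is closed and satisfies $\gamma^*\varphi=\gamma\varphi$ for $\gamma\in\Pi$. For a column vector $w\in\mathbb R^2$, let $w^\flat$ be the row vector $(w_2,-w_1)$, so that $(gw)^\flat=w^\flat g^{-1}$ for $g\in\mathrm{SL}(2,\mathbb R)$. Define
$$u=\operatorname{Re}\varphi,\qquad v=(\operatorname{Im}\varphi)^\flat,\qquad \omega_1=\begin{pmatrix}0&u\\v&0\end{pmatrix}.$$
The $\mathfrak{sl}_3(\mathbb R)$-valued form $\omega_1$ is closed and satisfies $\gamma^*\omega_1=\gamma\omega_1\gamma^{-1}$.

**Lemma 3.2.** *For $g\in\mathrm{SL}(2,\mathbb R)$ and $\xi\in T_{gi}\mathbb H^2$, the matrix $g^{-1}\omega_1(\xi)g$ is antisymmetric. Moreover,*
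$$v\wedge u=0,\qquad u\wedge v=y^3|f|^2J_z\,dA.$$

*Proof.* Replacing $f$ by its weight $3$ translate under $g$ replaces $\varphi$ by $g^{-1}g^*\varphi$. So it suffices to treat $g=1$ and $z=i$, for an arbitrary holomorphic function $f$. Write $f(i)dz=\alpha_1+i\alpha_2$ with $\alpha_1,\alpha_2$ real. At the point $i$,
$$u=\binom{-\alpha_2}{\alpha_1},\qquad v=(\alpha_2,-\alpha_1)=-u^{\mathsf T}.$$
Hence $v\wedge u=0$ and $u\wedge v=J_i\,\alpha_1\wedge\alpha_2=|f(i)|^2J_i\,dx\wedge dy$. ∎

Let $\Psi$ be a primitive of $\omega_1$. Then $c(\gamma)=\Psi(\gamma z)-\gamma\Psi(z)\gamma^{-1}$ does not depend on $z$ and defines a cocycle of $\Pi$ in $\mathfrak{sl}_3(\mathbb R)$.

We use Goldman's integrability theorem [Gol85]; see also [GM88]. It states that, at a representation of a closed surface group into $G$ with reductive Zariski closure, a cocycle is tangent to an analytic path of representations if and only if its cup square vanishes in $H^2(\Pi,\mathfrak{sl}_3(\mathbb R))$.

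The cup square of $c$ is represented by $2\,\omega_1\wedge\omega_1$, which takes values in $\mathfrak{sl}_2(\mathbb R)$ by Lemma 3.2. By Poincaré duality, $H^2(\Pi,\mathfrak{sl}_2(\mathbb R))=0$. So there is an analytic path $\rho_t:\Pi\to G$ with $\dot\rho_0(\gamma)\gamma^{-1}=c(\gamma)$.

### 3.2. The second variation

**Lemma 3.3.** *For small $t\ne0$, there exist a smooth map $B:\mathrm{SL}(2,\mathbb R)\to\mathrm{GL}(3,\mathbb R)$ with $B(\gamma g)=\rho_t(\gamma)B(g)$, and a continuous function $\Lambda$ on $\Pi\backslash\mathrm{SL}(2,\mathbb R)$ of mean strictly less than $1$, such that*
$$\log\kappa\big(B(g)^{-1}B(ga_T)\big)\le\int_0^T\Lambda(ga_s)\,ds\qquad(T\ge0).\tag{3.1}$$

*Proof.* Choose $\chi\in C_c^\infty(\mathbb H^2)$ whose $\Pi$-translates sum to $1$, and set
$$\Phi_t(z)=\sum_{\gamma\in\Pi}\chi(\gamma^{-1}z)\rho_t(\gamma)\gamma^{-1}.$$
Then $\Phi_0=1$ and $\Phi_t(\gamma z)=\rho_t(\gamma)\Phi_t(z)\gamma^{-1}$. The function $\Psi-\dot\Phi_0$ is equivariant under conjugation by $\Pi$. Multiplying $\Phi_t$ on the right by $1+t(\Psi-\dot\Phi_0)$, we may therefore assume that $\dot\Phi_0=\Psi$. By cocompactness, $\Phi_t$ is invertible everywhere for small $t$.

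The form
$$\omega^t:=\Phi_t^{-1}d\Phi_t=t\omega_1+t^2\omega_2+O(t^3)$$
is equivariant under conjugation by $\Pi$ and satisfies $d\omega^t+\omega^t\wedge\omega^t=0$. Hence the upper left $2\times2$ block $\eta$ of $\omega_2$ satisfies
$$d\eta=-u\wedge v.\tag{3.2}$$

Set $B(g)=\Phi_t(gi)g$, and let $\xi_g$ be the initial velocity of the curve $ga_si$. The matrix $C(s)=B(g)^{-1}B(ga_s)$ solves
$$C'(s)=C(s)A(ga_s),\qquad A(g)=X_2+g^{-1}\omega^t(\xi_g)g.$$
Let $\Lambda(g)$ be the difference between the largest and the smallest eigenvalue of the symmetric part of $A(g)$. For a non-zero row vector $w$, the derivative of $\log\|wC(s)\|$ lies between these two eigenvalues, taken at $ga_s$. This proves (3.1).

By Lemma 3.2, the symmetric part of $A(g)$ has no term of order $t$. Since $X_2=\operatorname{diag}(\frac12,-\frac12,0)$ has simple eigenvalues, we obtain, uniformly in $g$,
$$\Lambda(g)=1+t^2\psi(g)+O(t^3),\qquad\psi(g)=2\operatorname{tr}\big(\eta(\xi_g)\,gX_2g^{-1}\big).$$
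It remains to show that $\psi$ has negative mean. Let $\bar\psi(z)$ be its average over $\{g:gi=z\}$. If $gi=i$ and $\xi_g=\cos\vartheta\,\partial_x+\sin\vartheta\,\partial_y$, then $gX_2g^{-1}=\cos\vartheta\,X_1+\sin\vartheta\,X_2$. Thus
$$\bar\psi(i)=\operatorname{tr}(\eta(\partial_x)X_1)+\operatorname{tr}(\eta(\partial_y)X_2).$$
At $i$ we have $dJ=2X_2\,dx-2X_1\,dy$. Therefore $\bar\psi\,dA=-\frac12\operatorname{tr}(\eta\wedge dJ)$ at $i$, and the same holds at every point by translating the computation. Stokes' formula, (3.2) and $\operatorname{tr}(J_z^2)=-2$ give
$$\int_\Sigma\bar\psi\,dA=-\frac12\int_\Sigma\operatorname{tr}(d\eta\,J)=\frac12\int_\Sigma\operatorname{tr}\big((u\wedge v)J\big)=-\int_\Sigma y^3|f|^2\,dA<0.\qquad∎$$

### 3.3. Counting

*Proof of Proposition 3.1.* Fix a small $t\neq0$, so that $\rho:=\rho_t$ is Anosov and Lemma 3.3 applies. Fix $b<1$ larger than the mean of $\Lambda$.

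We use Margulis's mixing argument [Mar04]. Let $U$ be a symmetric ball of small radius $\epsilon$ around $1$ in $\mathrm{SL}(2,\mathbb R)$. Let $U_T$ be the set of $g\in U$ such that
$$ga_T\in\Pi U\qquad\text{and}\qquad\int_0^T\Lambda(ga_s)\,ds\le bT.$$
By mixing and the ergodic theorem, $\operatorname{vol}(U_T)\gg1$ for large $T$.

Let $S_1$ be the set of $\gamma\in\Pi$ for which $\gamma U$ meets $U_Ta_T$. Each set $U\cap\gamma Ua_{-T}$ is contained in a translate of $U^2\cap a_TU^2a_{-T}$, which has volume $O(e^{-T})$. Together with (3.1), this gives
$$|S_1|\gg e^T,\qquad\kappa(\rho(\gamma))\ll e^{bT}\quad(\gamma\in S_1).$$

Let $\gamma_1,\dots,\gamma_k\in S_1$. Since $S_1\subset Ua_TU$, the broken geodesic with vertices $i,\gamma_1i,\dots,\gamma_1\cdots\gamma_ki$ has sides of length $T+O(\epsilon)$ and exterior angles $O(\epsilon)$. It therefore stays $O(\epsilon)$-close to the geodesic joining its ends, uniformly in $k$. So the product $\gamma_1\cdots\gamma_k$ determines $\gamma_1i$ up to $O(\epsilon)$. For $\epsilon$ small, it determines $\gamma_1$, and by induction all the factors.

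The elements of $S_1$ have word length $O(T)$, so they represent $T^{O(1)}$ classes in $H_1(\Sigma,\mathbb Z)$. Choose a subset $S_0\subset S_1$ lying in a single class, with $|S_0|\ge e^TT^{-O(1)}$. For large $T$, it satisfies the required estimates with $\beta=(1-b)/4$.

The group $F_0=\langle S_0\rangle$ has cyclic image in $H_1(\Sigma,\mathbb Z)$, hence infinite index in $\Pi$. So it is free, and some open interval of $\partial\mathbb H^2$ has pairwise disjoint $F_0$-translates. Let $\tau$ be a high power of a non-trivial element of $\Pi$ with both fixed points in this interval. By ping-pong, $F:=\langle F_0,\tau\rangle$ equals $F_0*\langle\tau\rangle$. Finitely generated subgroups of $\Pi$ are undistorted, so $\rho|_F$ is Anosov. ∎

## 4. A family of loxodromic elements

> From now on, $F$, $\rho$, $S_0$ and $\beta$ are given by Proposition 3.1. The basis $S$ of $F$ consists of $\tau$ and a basis of $F_0$.

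Let $\mathbb P$ be the projective space of real $3\times3$ matrices. We use the same letter for a matrix and for its class. Let $\mathcal X\subset\mathbb P$ be the set of classes of rank two, and let
$$P=\operatorname{diag}(1,0,1)\in\mathcal X.$$

**Lemma 4.1.** *After conjugating $\rho$ in $G$, the following hold.*

1. *For every $r>0$, there exist arbitrarily large $N$, a set $W\subset F_0$ of $N$ words of length $O(\log N)$, and $a=\operatorname{diag}(a_1,a_2,a_3)\in G$, such that*
$$|a_1|>|a_2|>|a_3|,\qquad|a_1/a_3|\le N^{1-\beta},\qquad\rho(w\tau)\in\mathcal O_r\,a\,\mathcal O_r\quad(w\in W).$$
2. *There is a neighbourhood $\mathcal W$ of $P$ in $\mathcal X$ such that $\mathcal W$ meets $\mathcal W\rho(\gamma)$ or $\rho(\gamma)\mathcal W$ for only finitely many $\gamma\in F$.*

*Proof.* Let $Q$ be the compact set of pairs $(x,y)\in(\partial F)^2$ with different first letters. By Fact 2.1(2), the lines $p(x)$, $\ell(x)\cap\ell(y)$ and $p(y)$ are independent and vary continuously on $Q$.

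For $w\in F_0$, the word $w\tau$ is cyclically reduced, so $((w\tau)^+,(w\tau)^-)\in Q$. Let $\nu_k$ be the law of this pair when $w$ is uniform in $S_0^k$. Choose a point $(x,y)$ in the support of a subsequential limit of $(\nu_k)$. Conjugate $\rho$ so that the three lines attached to $(x,y)$ are $\mathbb Re_1,\mathbb Re_2,\mathbb Re_3$.

(1) We may assume that $r$ is small. By Fact 2.1(3), for infinitely many $k$, a proportion $\gg1$ of the words $w\in S_0^k$ satisfy
$$\rho(w\tau)=h_wa_wh_w^{-1},\qquad h_w\in\mathcal O_{r/3},$$
where $a_w$ is diagonal with entries of decreasing modulus. Moreover
$$\kappa(a_w)\le\kappa(\rho(w\tau))\ll|S_0|^{(1-2\beta)k}.$$
The diagonal group has dimension two. So these words fall into $O(k^2)$ classes, within each of which $a_w^{-1}a_{w'}\in\mathcal O_{r/3}$. Let $W$ be the largest class and let $a$ be one of its matrices $a_w$. Then $N\gg|S_0|^k/k^2$, and the assertions follow for large $k$.

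(2) The line $\ker P=\ell(x)\cap\ell(y)$ is not of the form $p(z)$, since this would force $x=z=y$. For the same reason, the plane $\operatorname{im}P=p(x)+p(y)$ is not of the form $\ell(z)$.

Suppose that (2) fails. There are then distinct $\gamma_n\in F$ and matrices $M_n,M_n'\to P$ such that $M'_n$ is proportional to $M_n\rho(\gamma_n)$ for all $n$, or to $\rho(\gamma_n)M_n$ for all $n$. Along a subsequence, $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ tends to a rank one matrix $Z$ as in Fact 2.1(4). By the previous paragraph, $PZ$ and $ZP$ both have rank one. One of them is proportional to $P$, a contradiction. ∎

We fix this conjugate of $\rho$, and the corresponding constant $r_0$ of Lemma 2.2.

## 5. A recurrent set of relative positions

Let $\operatorname{dist}$ be the distance on $\mathbb P$ given by the sine of the angle for the Hilbert–Schmidt scalar product. We use two elementary bounds:
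$$\operatorname{dist}(g^{-1}Mg',g^{-1}M'g')\le\kappa(g)^2\kappa(g')^2\operatorname{dist}(M,M'),\tag{5.1}$$
$$\operatorname{dist}(M,\mathcal X)\le\|M\|^{-1}\qquad(M\in G).\tag{5.2}$$
The first follows from the formula $\operatorname{dist}(M,M')=|M\wedge M'|/(|M|\,|M'|)$. For the second, replace the singular value $\sigma_3(M)\le1$ by $0$.

**Proposition 5.1.** *There exist a finite $F$-set $V$, two labellings $\theta,\theta'$ on $V$ which are $r_0$-close to $\rho$, a finite set $W\subset F_0$, a non-empty compact set $\mathcal L\subset\mathcal X$, and constants $\delta,\epsilon_0,R>0$, such that the set*
$$\Omega=\{M\in G:\ \|M\|>R,\ \operatorname{dist}(M,\mathcal L)<\epsilon_0\}$$
*has the following properties.*

1. *Every $M\in\Omega$ satisfies $\sigma_1(M)\le2\sigma_2(M)$.*
2. *For all $v,v'\in V$, $M\in\Omega$ and $j\in\{\pm1\}$, there exist $w,w'\in W$ such that $M^+=\theta(v,w\tau)^{-1}M\,\theta'(v',w'\tau)$ satisfies*
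$$\operatorname{dist}(M^+,\mathcal L)\le\frac{\epsilon_0}2,\qquad\Big|\log\frac{\|M^+\|}{\|M\|}-j\delta\Big|\le\frac\delta2.$$

The proof occupies the rest of this section.

### 5.1. Choice of constants

For small $s>0$, let $\mathcal B(s)\subset\mathcal X$ be the set of classes of singular matrices with
$$M_{11}=1,\qquad|M_{33}-1|\le s,\qquad|M_{ik}|\le s\quad(i\ne k).$$
The equation $\det M=0$ determines $M_{22}$. So $M_{33}$ and the six off-diagonal entries are coordinates on $\mathcal X$ near $P$. Let $\mu$ be the Lebesgue measure in these coordinates.

Set $d=\operatorname{diag}(e^\delta,e^{-2\delta},e^\delta)$, with $\delta>0$ so small that $d^{\pm1}\mathcal O_\delta\subset\mathcal O_{r_0}$. Note that $dP=P$ in $\mathbb P$. Let $r=\delta/20$, and let $b,b'$ be independent and uniform in $\mathcal O_r$ for the Haar measure.

The space $\mathfrak{sl}_3P+P\,\mathfrak{sl}_3$ consists of all matrices with vanishing $(2,2)$ entry. Hence $(b,b')\mapsto b^{-1}Pb'$ is a submersion to $\mathcal X$ at $(1,1)$. By the implicit function theorem with parameters, we can shrink the set $\mathcal W$ of Lemma 4.1 and find $c_0>0$ such that
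$$\operatorname{Prob}\big(b^{-1}d^{\,j}Mb'\in A\big)\ge c_0\,\mu(A)\tag{5.3}$$
for all $M\in\mathcal W$, $j=\pm1$ and Borel sets $A\subset\mathcal W$. Let $C_0$ be the number of elements $\gamma$ in Lemma 4.1(2).

Choose an open neighbourhood $\mathcal U$ of $P$ in $\mathbb P$, with $\mathcal U\cap\mathcal X\subset\mathcal W$, on which
$$\sigma_1(M)\le2\sigma_2(M),\qquad|M_{11}|\le\|M\|\le e^r|M_{11}|.\tag{5.4}$$
Then choose successively a smaller open neighbourhood $\mathcal U'$ of $P$, a number $s>0$ and a number $r'\in(0,r)$ such that:

- $\mathcal O_{r'}\,\mathcal U'\mathcal O_{r'}$ and $d^{\pm1}\mathcal U'$ are contained in $\mathcal U$;
- $\mathcal B:=\mathcal B(2s)$ is contained in $\mathcal U'$;
- for $h,h'\in\mathcal O_{r'}$, the map $M\mapsto hMh'$ sends $\mathcal B(s)$ into $\mathcal B$, with Jacobian at least $1/2$.

Finally, apply Lemma 4.1(1) with $r'$ to obtain $W$, $a$ and $N$, where $N$ is large in terms of all the previous choices. Write $g_w=\rho(w\tau)$, and set
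$$\epsilon_0=N^{-5},\qquad R=N^{10}.$$
All the steps $g$ used below satisfy $\kappa(g)\ll N^{1-\beta}$. So the Lipschitz constant in (5.1) is at most $N^4$.

### 5.2. Positions with many returns

A pair $(w,w')\in W^2$ is a *return* of $M\in\mathcal B$ if $g_w^{-1}Mg_{w'}\in\mathcal B$.

**Lemma 5.2.** *There exist an integer $m\ge1$ and a compact set $\mathcal L\subset\mathcal B$ with $m\,\mu(\mathcal L)\ge N^\beta$, such that every $M\in\mathcal L$ has at least $m/(2C_0)$ returns with pairwise distinct first coordinates and pairwise distinct second coordinates.*

*Proof.* The map $M\mapsto a^{-1}Ma$ multiplies $M_{ik}$ by $a_k/a_i$. It fixes the diagonal entries and contracts those above the diagonal. It expands the other three by $|a_1/a_2|$, $|a_2/a_3|$ and $|a_1/a_3|$. Hence
$$A:=\{M\in\mathcal B(s):a^{-1}Ma\in\mathcal B(s)\}$$
has measure $(2s)^7|a_3/a_1|^2\gg N^{2\beta-2}$.

Write $g_w=h_1ah_2$ and $g_{w'}=h_3ah_4$ with $h_i\in\mathcal O_{r'}$. Then $(w,w')$ is a return of every element of $h_1Ah_3^{-1}\subset\mathcal B$. So the number $\phi(M)$ of returns of $M$ satisfies
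$$\sum_{m=1}^{N^2}\mu\{\phi\ge m\}=\int_{\mathcal B}\phi\,d\mu\gg N^{2\beta}.$$
Comparing with the harmonic series, we find $m$ such that the compact set $\mathcal L=\{\phi\ge m\}$ satisfies $m\,\mu(\mathcal L)\gg N^{2\beta}/\log N$. For large $N$, this gives $m\,\mu(\mathcal L)\ge N^\beta$.

If $(w,w')$ and $(w,w'')$ are returns of $M$, then $\mathcal W$ meets $\mathcal Wg_{w'}^{-1}g_{w''}$. So at most $C_0$ returns share a first coordinate. In the same way, at most $C_0$ share a second coordinate. A greedy selection concludes the proof. ∎

### 5.3. Random labellings

Embed the free group $F_0$ in $\mathrm{SL}(2,\mathbb Z)$. The elements of $W$ have entries bounded by $N^{O(1)}$. Reducing modulo a suitable integer, we obtain a finite quotient $V$ of $F_0$ into which $W$ injects, with $|V|\le N^{O(1)}$. Let $F_0$ act on $V$ by right multiplication, and let $\tau$ act trivially.

For $v\in V$, choose $b_v,b'_v$ uniformly in $\mathcal O_r$ and $j_v$ uniformly in $\{\pm1\}$, all independently. Define $\theta$ and $\theta'$ to agree with $\rho$ on the basis of $F_0$, and set
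$$\theta(v,\tau)=\rho(\tau)\,d^{-j_v}b_v,\qquad\theta'(v,\tau)=\rho(\tau)\,b'_v.$$
These labellings are $r_0$-close to $\rho$, and
$$\theta(v,w\tau)^{-1}M\,\theta'(v',w'\tau)=b_{vw}^{-1}\,d^{\,j_{vw}}\big(g_w^{-1}Mg_{w'}\big)\,b'_{v'w'}.\tag{5.5}$$

Let $\mathcal N$ be an $N^{-10}$-dense subset of $\{M\in\mathcal X:\operatorname{dist}(M,\mathcal L)\le2\epsilon_0\}$, with $|\mathcal N|\le N^{O(1)}$. For each $M_1\in\mathcal N$, fix a point $M_0\in\mathcal L$ within $2\epsilon_0$ of it. Let $\mathcal R(M_1)$ be the set of returns of $M_0$ given by Lemma 5.2. These choices do not depend on the random variables.

**Lemma 5.3.** *With positive probability, the following holds. For all $v,v'\in V$, $M_1\in\mathcal N$ and $j=\pm1$, there exists $(w,w')\in\mathcal R(M_1)$ such that*
$$j_{vw}=j\qquad\text{and}\qquad\theta(v,w\tau)^{-1}M_1\,\theta'(v',w'\tau)\in\mathcal L.$$

*Proof.* Fix $v,v',M_1$ and $j$. For $(w,w')\in\mathcal R(M_1)$, the class $g_w^{-1}M_1g_{w'}$ is within $2/N$ of $\mathcal B$ by (5.1), so it lies in $\mathcal U'\cap\mathcal X\subset\mathcal W$. By (5.3) and (5.5), this pair succeeds with probability at least $c_0\,\mu(\mathcal L)/2$.

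As the pair varies, the points $vw$ are distinct, and so are the points $v'w'$. These events are therefore independent. All of them fail with probability at most
$$\exp\Big(-\frac{c_0\,m\,\mu(\mathcal L)}{4C_0}\Big)\le\exp\Big(-\frac{c_0N^\beta}{4C_0}\Big).$$
There are $2|V|^2|\mathcal N|\le N^{O(1)}$ choices of $(v,v',M_1,j)$, so the union bound applies. ∎

### 5.4. From rank two matrices to $G$

Fix labellings as in Lemma 5.3. Since $\Omega\subset\mathcal U'$, Proposition 5.1(1) follows from (5.4).

Let $v,v'\in V$, $M\in\Omega$ and $j=\pm1$. By (5.2), there is $M_1\in\mathcal N$ within $2N^{-10}$ of $M$. Take the pair $(w,w')$ given by Lemma 5.3. By (5.1),
$$\operatorname{dist}(M^+,\mathcal L)\le2N^{-6}\le\epsilon_0/2.$$

It remains to estimate the norm. Set $M_2=g_w^{-1}Mg_{w'}\in G$. Since $\operatorname{dist}(M,M_0)\le3\epsilon_0$, the class of $M_2$ is within $3/N$ of $\mathcal B$, so it lies in $\mathcal U'$. Write again $g_w=h_1ah_2$ and $g_{w'}=h_3ah_4$. The matrices
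$$h_1^{-1}Mh_3\qquad\text{and}\qquad a^{-1}(h_1^{-1}Mh_3)a=h_2M_2h_4^{-1}$$
lie in $\mathcal U$ and have the same $(1,1)$ entry. By (5.4),
$$\big|\log\|M_2\|-\log\|M\|\big|\le r+4r'\le5r.$$
Next, $M_2$ and $d^{\,j}M_2$ lie in $\mathcal U$, and their $(1,1)$ entries differ by the factor $e^{j\delta}$. So $\log\|d^{\,j}M_2\|-\log\|M_2\|$ is within $r$ of $j\delta$. The two random factors in (5.5) add an error of at most $2r$. The total error is at most $8r<\delta/2$, which proves Proposition 5.1. ∎

## 6. Infinitely generated intersections

### 6.1. Passing to the lattice

Let $\Gamma$ be a cocompact lattice, and take the objects of Proposition 5.1. The set $\Omega$ is open. It is non-empty, because every rank two class is a limit of classes of elements of $G$ whose norms tend to infinity. Fix $g_0\in\Omega$.

Apply Lemma 2.3, with a small $\varepsilon$, to the set consisting of $g_0$ and all $\theta(v,s)$ and $\theta'(v,s)$ for $v\in V$, $s\in S$. Define an action of $F$ on $\widetilde V=V\times I$ and a $\Gamma$-valued labelling $\alpha$ by
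$$(v,i)s=(vs,\pi_{\theta(v,s)}(i)),\qquad\alpha((v,i),s)=\gamma_{i,\theta(v,s)}\qquad(s\in S).$$
For $q=(v,i)$, write $x_q=x_i$. Then
$$\widetilde\theta(q,y):=x_q^{-1}\alpha(q,y)\,x_{qy}$$
is a labelling, and $\widetilde\theta(q,s)\in\theta(v,s)\mathcal O_\varepsilon$ for $s\in S$. Define $\widetilde V'$, $\alpha'$ and $\widetilde\theta'$ from $\theta'$ in the same way.

A *configuration* is a triple $(q,q',\gamma)\in\widetilde V\times\widetilde V'\times\Gamma$. Its *position* is $M=x_q^{-1}\gamma x_{q'}$, and its *height* is $\log\|M\|$. A pair $(y,y')\in F\times F$ moves it to
$$\big(qy,\ q'y',\ \alpha(q,y)^{-1}\gamma\,\alpha'(q',y')\big),$$
whose position is $\widetilde\theta(q,y)^{-1}M\,\widetilde\theta'(q',y')$.

The sets $V$ and $W$ are finite and do not depend on $\varepsilon$. So for $w\in W$ and $q=(v,i)$, we have $\widetilde\theta(q,w\tau)\in\theta(v,w\tau)\mathcal O_{\varepsilon'}$, where $\varepsilon'\to0$ as $\varepsilon\to0$. The same holds for $\widetilde\theta'$. By Proposition 5.1, we can therefore fix $\varepsilon$ so that $g_0\mathcal O_\varepsilon\subset\Omega$, the labellings $\widetilde\theta$ and $\widetilde\theta'$ are $r_0$-close to $\rho$, and the following holds.

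> **(∗)** Given a configuration with position in $\Omega$ and a sign $j$, some pair $(w\tau,w'\tau)$ with $w,w'\in W$ moves it to a configuration whose position is at distance less than $\epsilon_0$ from $\mathcal L$, and changes its height by an amount within $3\delta/4$ of $j\delta$.

Choose $v\in V$ and $i\in I$, and set
$$q_0=(v,i),\qquad q_0'=(v,\pi_{g_0}(i)),\qquad\gamma_0=\gamma_{i,g_0}.$$
This configuration has its position in $g_0\mathcal O_\varepsilon\subset\Omega$. Define
$$H=\alpha(q_0,F_{q_0}),\qquad H'=\gamma_0\,\alpha'(q'_0,F_{q_0'})\,\gamma_0^{-1}.$$
By Lemma 2.2, these are Anosov subgroups of $\Gamma$, isomorphic to the finitely generated free groups $F_{q_0}$ and $F_{q'_0}$.

### 6.2. Proof of Theorem 1.2

**Common elements at every height.** Let $T>\log R+2\delta$. Starting from $(q_0,q_0',\gamma_0)$, apply (∗) repeatedly, with $j=1$ when the height is less than $T$ and $j=-1$ otherwise. The position remains in $\Omega$, and the height eventually stays in $[T-2\delta,T+2\delta]$.

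Since $\Gamma$ is discrete, only finitely many configurations have such a height. So one of them, say $(q,q',\gamma_T)$, is visited twice. Denote its position by $M_T$. It is reached from the initial configuration by a pair $(y,y')$. It is fixed by a pair $(z,z')$, where $z$ and $z'$ are non-empty products of words $w\tau$. In particular, $z$ and $z'$ are non-trivial and cyclically reduced. We have
$$\gamma_T=\alpha(q_0,y)^{-1}\gamma_0\,\alpha'(q'_0,y'),\qquad\alpha(q,z)=\gamma_T\,\alpha'(q',z')\,\gamma_T^{-1}.\tag{6.1}$$
It follows that
$$\alpha(q_0,yzy^{-1})=\gamma_0\,\alpha'(q_0',y'z'y'^{-1})\,\gamma_0^{-1}\ \in H\cap H'.\tag{6.2}$$

**The intersection is not finitely generated.** Assume by contradiction that $K=H\cap H'$ is finitely generated. Let $L<F_{q_0}$ and $L'<F_{q_0'}$ be the subgroups corresponding to $K$. Both are finitely generated.

Since $z$ is cyclically reduced, the vertex $y$ of the Cayley tree of $F$ lies on the axis of $yzy^{-1}$. This element belongs to $L$ by (6.2). The union of the axes of the non-trivial elements of $L$ is finite modulo $L$ [Sta83]. Hence $y\in LD$ for a finite set $D\subset F$ independent of $T$. Similarly, $y'\in L'D'$ for a finite set $D'$. By (6.1),
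$$\gamma_T\in\alpha(q_0,D)^{-1}\,K\,\gamma_0\,\alpha'(q'_0,D').$$

Thus $M_T=c_Tk_Tc'_T$, where $k_T\in K\subset H$ and $c_T,c'_T$ range over a finite subset of $G$. Since $\|M_T\|\to\infty$, the word length of $k_T$ in $H$ tends to infinity. As $H$ is Anosov, we obtain
$$\sigma_1(M_T)/\sigma_2(M_T)\longrightarrow\infty.$$
But $M_T\in\Omega$, so this ratio is at most $2$ by Proposition 5.1(1). This is a contradiction. ∎

### 6.3. Proof of Corollary 1.3

By Theorem 1.2, we may assume that $\Gamma$ is not cocompact. The Howson property passes to subgroups and to finite index overgroups, so it depends only on the commensurability class.

By Margulis's arithmeticity theorem and the classification of $\mathbb Q$-forms [WM15, Chapters 6 and 18], $\Gamma$ is commensurable, up to an automorphism of $G$, to one of the following:

- the group $\mathrm{SL}(3,\mathbb Z)$;
- the special unitary group of $x_1\bar x_2+x_2\bar x_1+x_3\bar x_3$ over $\mathbb Z[\sqrt n]$, where $n>1$ is squarefree and the bar denotes Galois conjugation.

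The first group is not Howson by [YeZ26, Theorem 1.1]. The second contains the free group generated by
$$\begin{pmatrix}1&2\sqrt n\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2\sqrt n&1\end{pmatrix}$$
in its upper left block. This free group commutes with $\operatorname{diag}(u,u,u^{-2})$, where $u>1$ is a unit of norm one in $\mathbb Z[\sqrt n]$. So the second group contains $F_2\times\mathbb Z$, which is not Howson. ∎
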